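\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{The weakly coupled bound state of a leaky double waveguide:\\
a proof by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a planar Dirichlet strip divided lengthwise by a $\delta$ barrier
of variable strength. Exner and Krej\v{c}i\v{r}\'{\i}k found when a weak local
change of the barrier binds a particle, and expanded the binding energy to
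second order. We give a short proof of their theorem, under the original
hypotheses and including the case of zero mean. The quadratic form is positive
on a hyperplane, which gives uniqueness, and completing a square on that
hyperplane gives existence and the expansion. The argument also shows that for
slowly decaying perturbations the stated cubic remainder has to be supplemented
by an explicit term. The narrow-window expansion follows from the same
estimates, with a logarithmic correction to its remainder.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Two parallel quantum wires separated by a thin layer can be modeled by a strip
with a $\delta$ interaction on its axis. If the layer is made locally more
transparent in the mean, a bound state appears. This was shown in \cite{EK1}
with a trial function in the manner of Goldstone and Jaffe \cite{GJ}. The
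main result of the sequel, \cite[Thm.~4.8]{EK2}, describes the state at weak
coupling: it gives a necessary and sufficient condition for its existence,
its uniqueness, and two terms of the expansion of its energy. (We refer
throughout to the arXiv version of \cite{EK2}.)

The proof in \cite{EK2} follows the Birman--Schwinger method, introduced for
this purpose on the line by Simon \cite{Si}, refined in \cite{BGS,Kl}, and
carried over to waveguides in \cite{DE,BGRS}; see \cite{BSW} for a recent
account. For a $\delta$ barrier this takes a good deal of preparation. One
needs a resolvent formula for perturbations by measures in a domain,
Hilbert--Schmidt limits at the threshold, estimates of derivatives in the
spectral parameter to obtain uniqueness, the implicit-function theorem, and a
Fourier argument in the case of zero mean. Our aim is to show that all of these
can be dropped. We use only the Sobolev trace inequality, the spectral theorem,
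and the Green's function of $-d^2/dx^2+\kappa^2$ on the line.

The ingredients have precedents. The closest work is that of Frank, Morozov and
Vugalter \cite{FMV}, who treat weak coupling variationally. They obtain the
leading term for half-line operators with compactly supported perturbations of
nonzero mean, and they prove uniqueness by imposing one Dirichlet condition, as
we do. Minimizing over a hyperplane is the variational form of the
Feshbach--Schur reduction \cite{DSS}, which has been applied to weak coupling
at the level of operators, for instance in \cite{Ba}. The kernel (\ref{P})
below is the regular part of the Green's function in the splitting used in
\cite{BGS,EK2}. What we add is that, with the right hyperplane, a two-line
estimate of the form is already accurate to third order, whatever the mean of
the perturbation.

\subsection{Description of the model and contents of the paper}

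Let $\Omega:=\R\times(-d_2,d_1)$ with $d_1,d_2>0$, and let $\alpha_0\in\R$. We
study the operator given formally by
\[
  H_V=-\Delta_D^\Omega+\bigl(\alpha_0+V(x)\bigr)\,\delta(y).
\]
The real function $V$ is the $\alpha-\alpha_0$ of \cite{EK2}. As there, we
assume
\begin{description}
\item[\textsf{(a1)}] $V\in L^{1+\varepsilon}(\R)$ for some $\varepsilon>0$,
\item[\textsf{(a2)}] $m:=\int_\R|x|\,|V(x)|\,dx<\infty$.
\end{description}
Then $V\in L^1\cap L^p$ with $p:=\min\{1+\varepsilon,\frac32\}$, and we put
$I:=\int_\R V\,dx$. The letter $C$ denotes positive constants depending only on
$d_1,d_2,\alpha_0$ and $p$. Constants in the symbols $\OO$ may also depend on
$V$.

Section~2 defines $H_V$ and proves two lemmas about the hyperplane. Section~3
completes the proof of the main result, Theorem~\ref{main}, which concerns
$H_{\lambda V}$ as $\lambda\to0+$. It differs from the statement in \cite{EK2}
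in one respect. The remainder $\OO(\lambda^3)$ given there is correct if $I=0$
or if $V$ has a finite second moment, but it can fail under \textsf{(a1)},
\textsf{(a2)} alone. We therefore prove the expansion under \textsf{(a1)},
\textsf{(a2)} with the missing term written out. Section~4, which is not needed
for the main result, recovers the implicit equation of \cite[Thm.~4.3]{EK2} and
treats the narrow-window limit of \cite[Thm.~5.6]{EK2}.

\section{The quadratic form on a hyperplane}

\subsection{The Hamiltonian}

Put $\D:=H^1_0(\Omega)$. The trace $\psi\mapsto\psi(\cdot,0)$ is bounded from
$\D$ to $L^r(\R)$ for every $2\le r<\infty$ \cite[Thm.~4.12]{AF}. H\"older's
inequality then gives
\begin{equation}\label{trace}
  \int_\R|V(x)|\,|\psi(x,0)|^2\,dx\le C\,\|V\|_p\,\|\psi\|_{H^1}^2 .
\end{equation}
Moreover, $\|\psi(\cdot,0)\|_2^2\le2\|\psi\|\,\|\partial_y\psi\|$. Splitting
$V$ into a bounded part and a part with small $L^p$ norm, we see that
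\[
  \int_\Omega|\nabla\psi|^2\,dx\,dy
  +\int_\R\bigl(\alpha_0+V(x)\bigr)|\psi(x,0)|^2\,dx,\qquad\psi\in\D,
\]
is a closed form bounded from below. It defines $H_V$.

Let $\nu_1<\nu_2<\dots$ be the eigenvalues of the Dirichlet operator
$-d^2/dy^2+\alpha_0\delta$ on $(-d_2,d_1)$, and $\chi_n$ its real normalized
eigenfunctions. We write
\[
  c_n:=\chi_n(0)^2,\qquad k_n:=\sqrt{\nu_n-\nu_1},\qquad
  \kappa_n:=\sqrt{k_n^2+\kappa^2}\quad(\kappa\ge0).
\]
The ground state has no interior zero, so $c_1>0$. Furthermore,
\begin{equation}\label{modes}
  k_n\ge n/C,\qquad c_n\le C\qquad(n\ge2).
\end{equation}
Indeed, the transverse form is the free one on the hyperplane $\chi(0)=0$, so
$\nu_n\ge\pi^2(n-1)^2/(d_1+d_2)^2$ for $n\ge2$ by the minimax principle. On
$(-d_2,0)$ we have $\chi_n=A_n\sin\sqrt{\nu_n}(y+d_2)$, and normalization gives
$A_n^2\bigl(\frac{d_2}2-\frac1{4\sqrt{\nu_n}}\bigr)\le1$.

Expand $\psi=\sum_nu_n(x)\chi_n(y)$. The form of $H_V-\nu_1+\kappa^2$ is
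$t_\kappa=q_\kappa+v$, where
\[
  q_\kappa[\psi]=\sum_{n=1}^\infty
  \bigl(\|u_n'\|_2^2+\kappa_n^2\|u_n\|_2^2\bigr),\qquad
  v[\psi]=\int_\R V(x)\,|\psi(x,0)|^2\,dx .
\]
The form $q_\kappa$ is equivalent to $\|\cdot\|_{H^1}^2$ wherever it dominates a
positive multiple of $\|\cdot\|^2$. This is so on all of $\D$ if $\kappa>0$,
and on the subspace $u_1=0$ if $\kappa=0$.

The proof is built on the following hyperplane and function:
\[
  \D_0:=\{\psi\in\D:\ u_1(0)=0\},\qquad
  \varphi_\kappa(x,y):=e^{-\kappa|x|}\chi_1(y)\quad(\kappa>0).
\]
Integration by parts gives $q_\kappa(\varphi_\kappa,\psi)=2\kappa\,u_1(0)$, so
\begin{equation}\label{orth}
  q_\kappa[\varphi_\kappa]=2\kappa,\qquad
  \D_0\ \text{is the $q_\kappa$-orthogonal complement of}\ \varphi_\kappa .
\end{equation}

\subsection{Auxiliary results}

On $\D_0$ the perturbation is controlled uniformly down to the threshold.

\begin{lemma}\label{hardy}
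There is a constant $C_0=C_0(d_1,d_2,\alpha_0,p)$ such that, with
$\eta:=C_0(m+\|V\|_p)$,
\[
  \int_\R|V(x)|\,|w(x,0)|^2\,dx\le\eta\,q_\kappa[w]
  \qquad(w\in\D_0,\ \kappa\ge0).
\]
\end{lemma}

\begin{proof}
Write $w=u_1\chi_1+w^\perp$, so that
$q_\kappa[w]\ge\|u_1'\|_2^2+q_0[w^\perp]$. Since $u_1(0)=0$, we have
$|u_1(x)|^2\le|x|\,\|u_1'\|_2^2$. To $w^\perp$ apply (\ref{trace}) and
$\|w^\perp\|_{H^1}^2\le Cq_0[w^\perp]$.
\end{proof}

Next we need the norm of a linear functional on $\D_0$. For $\kappa\ge0$ put
\begin{equation}\label{P}
  P_\kappa(x,x'):=\frac{c_1}2\int_{|x-x'|}^{|x|+|x'|}e^{-\kappa t}\,dt
  +N_\kappa(x-x'),\qquad
  N_\kappa(x):=\sum_{n=2}^\infty c_n\frac{e^{-\kappa_n|x|}}{2\kappa_n}.
\end{equation}
The $L^r$ norm of $k^{-1}e^{-k|x|}$ is a multiple of $k^{-1-1/r}$, and the
derivative of this function with respect to $k^2$ lies in
$[-\frac12k^{-3},0]$. Hence (\ref{modes}) gives
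\begin{equation}\label{N}
  N_0\in L^r(\R)\quad(1\le r<\infty),\qquad 0\le N_0-N_\kappa\le C\kappa^2 .
\end{equation}

\begin{lemma}\label{dual}
Let $\kappa>0$ and $f\in L^1(\R)\cap L^s(\R)$ for some $s>1$. The functional
$w\mapsto\int\overline{f(x)}\,w(x,0)\,dx$ on the Hilbert space
$(\D_0,q_\kappa)$ has squared norm
$\iint\overline{f(x)}\,P_\kappa(x,x')\,f(x')\,dx\,dx'$.
\end{lemma}

\begin{proof}
The functional is bounded on $\D$ by the trace theorem. On the $n$-th mode it
is represented by $u_n=\chi_n(0)(2\kappa_n)^{-1}e^{-\kappa_n|\cdot|}*f$. The
modes are $q_\kappa$-orthogonal, so its squared norm on $\D$ is the double
integral with the kernel $\sum_{n\ge1}c_ne^{-\kappa_n|x-x'|}/2\kappa_n$. By
(\ref{orth}), restriction to $\D_0$ subtracts the squared modulus of its value
at $\varphi_\kappa$ divided by $2\kappa$. This subtracts
$c_1e^{-\kappa(|x|+|x'|)}/2\kappa$ from the kernel and leaves $P_\kappa$.
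\end{proof}

\section{Weak coupling}

\subsection{Preliminaries}

The second-order term will come from the quantity
\[
  S(\kappa):=c_1\iint V(x)\,e^{-\kappa|x|}\,P_\kappa(x,x')\,
  e^{-\kappa|x'|}\,V(x')\,dx\,dx',\qquad\kappa\ge0 .
\]
For $\kappa>0$, Lemma~\ref{dual} identifies it as the squared norm of
$w\mapsto v(\varphi_\kappa,w)$ on $(\D_0,q_\kappa)$. The Schwarz inequality and
Lemma~\ref{hardy} therefore give
\begin{equation}\label{Sbound}
  0\le S(\kappa)\le c_1\eta\,\|V\|_1 .
\end{equation}

\begin{lemma}\label{S}
We have $|S(\kappa)-S(0)|\le C\bigl(\kappa\,\eta\,m+\kappa^2\|V\|_1^2\bigr)$,
and $S(0)>0$ unless $V=0$.
\end{lemma}

\begin{proof}
Put $a=|x-x'|$ and $b=|x|+|x'|$. Then
\[
  0\le\frac12\int_a^b\bigl(1-e^{-\kappa(t+b)}\bigr)\,dt
  \le\kappa\,b\,(b-a)\le4\kappa\,|x|\,|x'| ,
\]
and together with (\ref{N}) this gives
\[
  0\le P_0(x,x')-e^{-\kappa b}P_\kappa(x,x')
  \le4c_1\kappa\,|x|\,|x'|+\kappa\,b\,N_0(x-x')+C\kappa^2 .
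\]
Integrate against $|V(x)V(x')|$. The first claim follows because $m\le C\eta$
and, by H\"older's inequality, $\|N_0*|V|\|_\infty\le C\eta$.

The kernels $e^{-k_n|x-x'|}$ are positive definite, and $\frac12(b-a)$ is the
length of the common part of the segments joining $0$ to $x$ and to $x'$. Hence
\[
  S(0)\ge c_1^2\int_0^\infty\biggl[\Bigl(\int_t^\infty V\Bigr)^2
  +\Bigl(\int_{-\infty}^{-t}V\Bigr)^2\biggr]dt ,
\]
and the right-hand side vanishes only for $V=0$.
\end{proof}

\subsection{Existence of the ground state}

\begin{thm}\label{ground}
Assume \textup{\textsf{(a1)}}, \textup{\textsf{(a2)}}, $V\ne0$ and
$\eta\le\frac12$. The spectrum of $H_V$ below $\nu_1$ is either empty or
consists of one simple eigenvalue $\nu_1-\kappa^2$, $\kappa>0$. The eigenvalue
exists if $I\le0$. Whenever it exists,
\begin{equation}\label{eq}
  2\kappa=-c_1\int_\R V(x)\,e^{-2\kappa|x|}\,dx+\theta\,S(\kappa)
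  \qquad\text{with}\quad|\theta-1|\le2\eta ,
\end{equation}
and in particular
\begin{equation}\label{rough}
  |2\kappa+c_1I|\le C\eta\,\|V\|_1 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{hardy},
\begin{equation}\label{sandwich}
  (1-\eta)\,q_\kappa\le t_\kappa\le(1+\eta)\,q_\kappa
  \qquad\text{on}\ \D_0,\quad\kappa\ge0 .
\end{equation}
Thus $t_0\ge0$ on the hyperplane $\D_0$, whereas $t_0<0$ on every nonzero
vector of the spectral subspace of $H_V$ for $(-\infty,\nu_1)$. That subspace
has therefore dimension at most one, which is the first claim.

For $\kappa>0$ define
\[
  F(\kappa):=\inf_{w\in\D_0}t_\kappa[\varphi_\kappa+w].
\]
By (\ref{orth}),
\[
  t_\kappa[\varphi_\kappa+w]=2\kappa+v[\varphi_\kappa]
  +2\re v(\varphi_\kappa,w)+t_\kappa[w].
\]
Completing the square, we find that the infimum of
$2\re v(\varphi_\kappa,w)+\tau q_\kappa[w]$ over $\D_0$ equals
$-S(\kappa)/\tau$ for any $\tau>0$. Taking $\tau=1\pm\eta$ and using
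(\ref{sandwich}), we obtain
\begin{equation}\label{F}
  F(\kappa)=2\kappa+c_1\int_\R V(x)\,e^{-2\kappa|x|}\,dx-\theta\,S(\kappa),
  \qquad\frac1{1+\eta}\le\theta\le\frac1{1-\eta}.
\end{equation}

If $I\le0$, Lemma~\ref{S} gives
$\limsup_{\kappa\to0+}F(\kappa)\le c_1I-S(0)/(1+\eta)<0$. Then $t_\kappa$ takes
a negative value for some $\kappa>0$, and $H_V$ has spectrum below $\nu_1$.

Suppose now that $\nu_1-\kappa^2$ is the eigenvalue. It is the bottom of the
spectrum, so $t_\kappa\ge0$, and $t_\kappa$ vanishes on the eigenfunction. The
eigenfunction is not in $\D_0$, so a multiple of it has the form
$\varphi_\kappa+w$ with $w\in\D_0$. Hence $F(\kappa)=0$, which is (\ref{eq}).
From (\ref{eq}) and (\ref{Sbound}) we get $\kappa\le C\|V\|_1$. Since
$|e^{-2\kappa|x|}-1|\le2\kappa|x|$ and $m\le C\eta$, the same two relations
then give (\ref{rough}).
\end{proof}

\subsection{Weak-coupling expansion}

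\begin{thm}\label{main}
Assume \textup{\textsf{(a1)}}, \textup{\textsf{(a2)}} and $V\ne0$. For all
sufficiently small $\lambda>0$, the operator $H_{\lambda V}$ has an eigenvalue
$E(\lambda)<\nu_1$ if and only if $I\le0$. This eigenvalue is unique and
simple, and
\begin{align}
  \sqrt{\nu_1-E(\lambda)}={}&-\frac\lambda2\,c_1I
  -\frac{\lambda^2}4\biggl\{c_1^2\iint V(x)\,|x-x'|\,V(x')\,dx\,dx'\notag\\
  &-c_1\sum_{n=2}^\infty c_n\iint V(x)\,\frac{e^{-k_n|x-x'|}}{k_n}\,
  V(x')\,dx\,dx'\biggr\}+r(\lambda)+\OO(\lambda^3),\label{exp}
\end{align}
where
\[
  r(\lambda):=-\frac\lambda2\,c_1\int_\R V(x)\,
  g\bigl(\lambda c_1|I|\,|x|\bigr)\,dx,\qquad g(t):=e^{-t}-1+t .
\]
We always have $r(\lambda)=o(\lambda^2)$. If $I=0$ or
$\int x^2|V(x)|\,dx<\infty$, then $r(\lambda)=\OO(\lambda^3)$ and this term can
be omitted.
\end{thm}

\begin{proof}
Replacing $V$ by $\lambda V$ multiplies $I$, $\|V\|_1$ and $\eta$ by $\lambda$,
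and $S$ by $\lambda^2$. For small $\lambda$, Theorem~\ref{ground} thus gives
uniqueness, simplicity, and existence when $I\le0$. If the eigenvalue exists,
then $2\kappa=-\lambda c_1I+\OO(\lambda^2)$ by (\ref{rough}). As $\kappa>0$,
this excludes $I>0$ for small $\lambda$.

Let $I\le0$ and $\beta:=-\lambda c_1I\ge0$. In (\ref{eq}) we insert
$\theta=1+\OO(\lambda)$, the estimate $S(\kappa)=S(0)+\OO(\lambda)$ of
Lemma~\ref{S}, and
$|e^{-2\kappa|x|}-e^{-\beta|x|}|\le|2\kappa-\beta|\,|x|=\OO(\lambda^2)|x|$. The
result is
\begin{equation}\label{closed}
  \kappa=-\frac\lambda2\,c_1\int_\R V(x)\,e^{-\beta|x|}\,dx
  +\frac{\lambda^2}2\,S(0)+\OO(\lambda^3).
\end{equation}
Since $e^{-t}=1-t+g(t)$, the first term on the right equals
\[
  -\frac\lambda2\,c_1I-\frac{\lambda^2}2\,c_1^2\,I\int_\R|x|\,V(x)\,dx
  +r(\lambda),
\]
while (\ref{P}) gives
\[
  S(0)=c_1^2\,I\int_\R|x|\,V(x)\,dx
  +c_1\iint V(x)\Bigl(N_0(x-x')-\frac{c_1}2|x-x'|\Bigr)V(x')\,dx\,dx' .
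\]
The terms with $\int|x|V$ cancel in (\ref{closed}), and (\ref{exp}) remains.
The assertions about $r$ follow from $0\le g(t)\le\min\{t,t^2/2\}$ and
dominated convergence.
\end{proof}

\begin{rems}
(i) The formula of \cite[Thm.~4.8]{EK2} is (\ref{exp}) without $r(\lambda)$. It
is thus valid exactly when $r(\lambda)=\OO(\lambda^3)$, and
Theorem~\ref{main} proves it in every such case.

(ii) The term cannot be omitted in general. For $V\le0$, Fatou's lemma gives
\[
  \liminf_{\lambda\to0+}\lambda^{-3}r(\lambda)
  \ge\frac14\,c_1^3I^2\int_\R x^2|V(x)|\,dx ,
\]
so for such $V$ a finite second moment is also necessary. For example,
$V(x)=-(1+|x|)^{-5/2}$ satisfies \textsf{(a1)} and \textsf{(a2)}, and
$r(\lambda)$ is of exact order $\lambda^{5/2}$, because $g(t)$ is comparable to
$\min\{t,t^2\}$. That slow decay produces nonanalytic terms is familiar on the
line \cite{BGS}.
\end{rems}

\section{Narrow-window coupling}

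\subsection{The implicit equation}

For a narrow window we need one more order than (\ref{F}) provides. We get it
by computing the minimizer, which also leads to the equation of
\cite[Thm.~4.3]{EK2}. Put $V^{1/2}:=|V|^{1/2}\sgn V$, and let $K_\kappa$ be the
operator in $L^2(\R)$ with the kernel
$|V(x)|^{1/2}P_\kappa(x,x')V(x')^{1/2}$.

\begin{prop}\label{implicit}
Let $\eta\le\frac12$ and $\kappa>0$. Then $\|K_\kappa\|\le\eta$, and
$\nu_1-\kappa^2$ is an eigenvalue of $H_V$ if and only if
\begin{equation}\label{impl}
  2\kappa=-c_1\Bigl(e^{-\kappa|\cdot|}V^{1/2},\,
  (1+K_\kappa)^{-1}e^{-\kappa|\cdot|}|V|^{1/2}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma\psi:=|V|^{1/2}\psi(\cdot,0)$ and $J:=\sgn V$, and let $T$ be the
restriction of $\Gamma$ to $(\D_0,q_\kappa)$. Lemma~\ref{hardy} says that
$\|T\|^2\le\eta$. Lemma~\ref{dual}, applied to $f=|V|^{1/2}h$ with $h\in L^2$,
computes $\|T^*h\|^2$ and shows that $K_\kappa=TT^*J$.

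By (\ref{sandwich}) the infimum $F(\kappa)$ is attained at some
$\psi=\varphi_\kappa+w$, and $t_\kappa(\cdot,\psi)=0$ on $\D_0$. This condition
reads $w=-T^*J\Gamma\psi$, whence
$\Gamma\psi=(1+K_\kappa)^{-1}\Gamma\varphi_\kappa$. Since
\[
  F(\kappa)=t_\kappa(\varphi_\kappa,\psi)
  =2\kappa+(J\Gamma\varphi_\kappa,\Gamma\psi),
\]
equation (\ref{impl}) means $F(\kappa)=0$. If it holds, then
$t_\kappa(\cdot,\psi)=0$ on all of $\D$, so $\psi$ is an eigenfunction. The
converse was shown in the proof of Theorem~\ref{ground}.
\end{proof}

\subsection{The result for the scaled case}

Let $V_\sigma(x):=V(x/\sigma)$ with $0<\sigma\le1$. We use two more properties
of $N_0$. First, (\ref{modes}) gives $|N_0'(x)|\le C/|x|$, and so
\begin{equation}\label{log}
  |N_0(\sigma t)-N_0(\sigma)|\le C\,\bigl|\ln|t|\bigr|,\qquad
  N_0(\sigma)\le C\,(1+|\ln\sigma|).
\end{equation}
Second, $N_0(\sigma)\to\infty$ as $\sigma\to0+$. Otherwise $\sum c_n/\kappa_n$
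would converge for $\kappa>0$. The Schwarz inequality would then give
$|\psi(0,0)|^2\le q_\kappa[\psi]\sum c_n/2\kappa_n$ for all
$\psi\in C_0^\infty(\Omega)$, but point evaluation is unbounded on $H^1$ in two
dimensions.

\begin{thm}\label{narrow}
Assume \textup{\textsf{(a1)}}, \textup{\textsf{(a2)}} and $V\ne0$. For all
sufficiently small $\sigma$, the operator $H_{V_\sigma}$ has an eigenvalue
$E(\sigma)<\nu_1$ if and only if $I\le0$. This eigenvalue is unique and simple,
and
\begin{align*}
  \sqrt{\nu_1-E(\sigma)}={}&-\frac\sigma2\,c_1I
  +\frac{\sigma^2}4\,c_1\sum_{n=2}^\infty c_n\iint V(x)\,
  \frac{e^{-\sigma k_n|x-x'|}}{k_n}\,V(x')\,dx\,dx'\\
  &-\frac{\sigma^3}2\,c_1I^3N_0(\sigma)^2
  +\OO\bigl(\sigma^3(1+|I|\,N_0(\sigma))\bigr).
\end{align*}
\end{thm}

\begin{proof}
In this proof $m$, $\eta$ and $S$ refer to $V_\sigma$. We have
$\int V_\sigma=\sigma I$, $\|V_\sigma\|_1=\OO(\sigma)$, $m=\OO(\sigma^2)$ and,
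because $p\le\frac32$, $\eta=\OO(\sigma^{2/3})$. Theorem~\ref{ground} gives
$2\kappa=-\sigma c_1I+\OO(\sigma^{5/3})$, and with it every assertion but the
expansion.

Expand (\ref{impl}) in a Neumann series. As
$\eta^3\|V_\sigma\|_1=\OO(\sigma^3)$,
\[
  2\kappa=-c_1\int_\R V_\sigma\,e^{-2\kappa|x|}\,dx+S(\kappa)
  -c_1\int_\R V_\sigma\Phi^2\,dx+\OO(\sigma^3),
\]
where $\Phi(x):=\int P_\kappa(x,x')e^{-\kappa|x'|}V_\sigma(x')\,dx'$. The first
integral is $\sigma I+\OO(\sigma^3)$. The first term of $P_\kappa$ in (\ref{P})
is at most $c_1|x'|$, so Lemma~\ref{S} gives
\[
  S(\kappa)=c_1\sigma^2\iint V(t)\,N_0\bigl(\sigma(t-t')\bigr)\,V(t')\,dt\,dt'
  +\OO(\sigma^3).
\]
Finally, by (\ref{N}) and (\ref{log}),
\[
  P_\kappa(\sigma t,\sigma t')\,e^{-\kappa\sigma|t'|}
  =N_0(\sigma)+\OO\bigl(1+|t'|+\bigl|\ln|t-t'|\bigr|\bigr).
\]
Integrate this against $V(t')$. For the logarithm, use H\"older's inequality
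where $|t-t'|<1$, and the bound $\ln|t-t'|\le\ln(1+|t|)+|t'|$ elsewhere. We get
$\Phi(\sigma t)=\sigma\bigl[IN_0(\sigma)+\OO(\ln(2+|t|))\bigr]$, and therefore
\[
  \int_\R V_\sigma\Phi^2\,dx
  =\sigma^3\bigl[I^3N_0(\sigma)^2+\OO(1+|I|\,N_0(\sigma))\bigr].
\]
Adding the three contributions proves the expansion.
\end{proof}

\begin{rem}
In \cite[Thm.~5.6]{EK2} a finite second moment is assumed, and the first two
terms above are given with the remainder $\OO(\sigma^3)$. Theorem~\ref{narrow}
shows that the first moment suffices. It confirms that remainder when $I=0$.
When $I<0$ the remainder has exact order $\sigma^3N_0(\sigma)^2$, which is
$\OO(\sigma^3\ln^2\sigma)$ but not $\OO(\sigma^3)$. The conclusion drawn in
\cite{EK2}, that for $I<0$ the binding energy is quadratic in the width of the
window, is unaffected.
\end{rem}

\end{document}
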